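\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\newcommand{\bC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\newcommand{\sE}{\mathsf E}
\newcommand{\sT}{\mathsf T}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\ON}{\mathscr O^{(p)}_N}
\newcommand{\op}[1]{\langle #1\rangle}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
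\numberwithin{equation}{section}

\title{A Short Proof of the Large $N$ Limit of the\\ Chern-Simons Matrix Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu, Li, Ye and Zhou found commutation relations for the observables of the Chern-Simons matrix model. They used these relations to prove that, in the Abelian model, the symmetrized traces converge to a $\widehat{\mathfrak u}(1)$ current algebra as $N\to\infty$. We give a short proof of their large $N$ theorem, with all of its error bounds. We count $N$ as the zero mode of a free boson. Each symmetrized trace then has a principal symbol given by a single residue, and the theorem is read off by expanding that residue in $N$. The argument needs no diagrams and none of the nonlinear commutation relations. Separately, we shorten the proof of the commutation relations themselves, for any number of flavors.
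\end{abstract}

\tableofcontents

\section{Introduction}

The Chern-Simons matrix model is Polychronakos' finite $N$ version \cite{Poly} of Susskind's non-commutative description of the quantum Hall fluid \cite{Susskind}. Its states correspond to the Laughlin state and its excitations \cite{HVR}. Cappelli and Riccardi \cite{CR} studied its $W_\infty$ symmetry, where normal ordering and finite size effects stood in the way of a complete description. Dorey, Tong and Turner introduced a version with $p$ flavors \cite{DTT1} and argued that a current algebra should appear at large $N$ \cite{DTT2}.

Hu, Li, Ye and Zhou \cite{HLYZ} proved this for $p=1$. They worked with the observables
\[
e^a_{b;m,n}=\lambda^{\dagger a}\Sym(Z^mZ^{\dagger n})\lambda_b,
\qquad
t_{m,n}=\Tr\Sym(Z^mZ^{\dagger n}).
\]
Their starting point is the following.

\begin{introthm}[{\cite[Theorem 3.1]{HLYZ}}; Theorem \ref{thm:relations} below]\label{A}
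For every $p$, these observables satisfy the relations \eqref{R1}--\eqref{R6}, whose coefficients do not involve $N$.
\end{introthm}

Their final result, which is our main subject, concerns the Hilbert space at level $k$.

\begin{introthm}[{\cite[Theorem 4.1]{HLYZ}}; Theorem \ref{thm:limit} below]\label{B}
Let $p=1$. On states of bounded energy, the operators $t_{m,n}$ obey the asymptotic formulas \eqref{L1}--\eqref{L4}. In particular, for $m\ne n$ the rescaled operator $t_{m,n}$ converges to the mode $\alpha_{m-n}$ of $\widehat{\mathfrak u}(1)_{1/(k+1)}$, acting on a bosonic Fock space.
\end{introthm}

The proof of Theorem \ref{B} in \cite{HLYZ} computes $t_{2,1}$ and $t_{1,2}$ by a case analysis of Wick contraction diagrams, and bounds remainders with the Murnaghan--Nakayama rule. It then proves five estimates by a simultaneous induction that uses Theorem \ref{A}. In a later paper \cite{HLYZ2} the same authors settled the Dorey--Tong--Turner conjecture for every $p$, using Quot schemes, level-rank duality and Yangian representation theory. Gaiotto, Rap\v c\'ak and Zhou \cite{GRZ} derived the commutation relations through the Calogero representation.

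\bigskip

We prove Theorem \ref{B} without Theorem \ref{A}. Put $\beta=k+1$ and $P_j=\Tr Z^{\dagger j}$, so that $P_0=N$. Every $t_{m,n}$ is obtained from a multiplication operator $P_j$ by repeated commutators with the Laplacian $t_{2,0}$. We filter differential operators by the number of factors $P_j$ and $\partial/\partial P_j$, \emph{counting $P_0$ as a factor}. Commutators become Poisson brackets of principal symbols, and one integration by parts shows that the principal symbol of $t_{m,n}$ is
\begin{equation}\label{intro-symbol}
\frac{1}{\beta(m+1)}\Res_z\, z^n
\Big(\frac{\beta N}{z}+\beta\sum_{j\ge1}P_jz^{-j-1}+\sum_{j\ge1}j\xi_jz^{j-1}\Big)^{m+1},
\end{equation}
where $\xi_j$ stands for $\partial/\partial P_j$. The leading terms in Theorem \ref{B} are the first two terms of the binomial expansion of \eqref{intro-symbol} in $N$. The error bounds hold because a term with fewer factors contains fewer powers of $N$.

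Two ingredients of this argument are known. The Laplacian in the variables $P_0,P_1,\dots$ is the rational Calogero--Moser operator at infinity of Sergeev and Veselov \cite[Section 2]{SV}, who also treat $P_0$ as a variable. That moments of powers of a boson form a $w_\infty$ Poisson algebra goes back to the work of Avan and Jevicki on collective field theory \cite{AJ}. We prove both facts in the form we need. Our contribution is to identify \eqref{intro-symbol} as the principal symbol of $t_{m,n}$ and to observe that this gives all of Theorem \ref{B}.

Our proof of Theorem \ref{A} stays closer to \cite{HLYZ}. The resolvent generating series, the rules for applying the Gauss law, and the device of commuting $Z$ through the resolvent are taken from there. We shorten the argument by deriving all seven relations for cubic traces from one matrix identity. For this we keep the $\mathrm{SL}_2$ symmetry manifest, as in \cite{GA,GRZ}. We also obtain the relation between traces directly, without cancelling a factor $\epsilon_2-p\epsilon_1$.

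\subsection*{Organization of the paper}

Section \ref{sec:model} recalls the model. Sections \ref{sec:operators} and \ref{sec:hilbert} state the two theorems precisely, and Section \ref{sec:proofs} proves them. The proof of the large $N$ theorem occupies Sections \ref{sec:laplacian}--\ref{sec:limit} and can be read without Section \ref{sec:relations}. No result of the papers cited above is assumed.

\section{Chern-Simons Matrix Model}\label{sec:model}

We use the conventions of \cite{HLYZ}. The quantized model has two $N\times N$ matrices $Z,Z^\dagger$, column vectors $\lambda_a$ and row vectors $\lambda^{\dagger a}$, where $1\le a\le p$. The only nonzero commutators of their entries are
\[
[Z^i_j,Z^{\dagger k}_{\ l}]=\epsilon_1\delta^i_l\delta^k_j,
\qquad
[\lambda^j_b,\lambda^{\dagger a}_i]=\epsilon_1\delta^j_i\delta^a_b .
\]
Repeated matrix and flavor indices are summed. Gauge transformations are generated by
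\begin{equation}\label{mu}
\mu^i_j=Z^{\dagger l}_{\ j}Z^i_l-Z^{\dagger i}_{\ l}Z^l_j+\lambda^i_a\lambda^{\dagger a}_j-\epsilon_2\delta^i_j .
\end{equation}
The Gauss law is the constraint $\mu=0$, and the Hamiltonian is $\Tr(Z^\dagger Z)$. We put $\epsilon_3=\epsilon_2-p\epsilon_1$.

\section{Quantum Operators}\label{sec:operators}

\subsection{Operator algebra}

Let $\cA$ be the $\bC[\epsilon_1,\epsilon_2]$-algebra generated by the entries above, and let $\cJ=\sum_{i,j}\cA\mu^i_j$. The algebra of observables is
\[
\ON=\cA^{\mathrm U(N)}/\cJ^{\mathrm U(N)} .
\]
For an $N\times N$ matrix $A$, let $\op A$ be the $p\times p$ matrix with entries $\op A^a_b=\lambda^{\dagger a}A\lambda_b$. We write $\Tr$ for the trace of an $N\times N$ matrix and $\tr$ for that of a $p\times p$ matrix. A bracket of two matrices is their matrix commutator. A bracket of an element of $\cA$ with a matrix is taken entry by entry. Set
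\[
e^a_{b;m,n}=\epsilon_1^{-1}\op{\Sym(Z^mZ^{\dagger n})}^a_b,
\qquad
t_{m,n}=\epsilon_1^{-1}\Tr\Sym(Z^mZ^{\dagger n}),
\]
where $\Sym$ is the average over all orderings of the matrix product.

\subsection{Commutation relations}

Take commuting variables $u,v,x,y$, and put
\[
L=uZ+vZ^\dagger,\quad F=(1-L)^{-1},\quad Y=xZ+yZ^\dagger,\quad
\omega=xv-yu,\quad \nabla=x\partial_u+y\partial_v .
\]
For $r\ge1$ we have
\begin{equation}\label{expansion}
F^r=\sum_{m,n\ge0}\frac{(m+n+r-1)!}{(r-1)!\,m!\,n!}\,\Sym(Z^mZ^{\dagger n})\,u^mv^n .
\end{equation}
Thus $\sE_r=\op{F^r}$ and $\sT_r=\Tr F^r$ are generating series for the operators $\epsilon_1e^a_{b;m,n}$ and $\epsilon_1t_{m,n}$. Let $\sQ=\sE_2\sE_3+\sE_3\sE_2$.

\begin{theorem}\label{thm:relations}
The following identities hold in $\ON[x,y][\![u,v]\!]$:
\begin{align}
\tr\sE_1&=\epsilon_3\sT_1,\label{R1}\\
[\op1^a_b,(\sE_1)^c_d]&=\epsilon_1\delta^c_b(\sE_1)^a_d-\epsilon_1\delta^a_d(\sE_1)^c_b,\label{R2}\\
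[\Tr Y^2,\sE_1]&=2\epsilon_1\omega\nabla\sE_1,\label{R3}\\
[\op Y^a_b,(\sE_2)^c_d]
&=\epsilon_1\delta^c_b\big(\nabla\sE_1+\epsilon_2\omega\sE_3-\omega\sE_1\sE_2\big)^a_d\notag\\
&\quad-\epsilon_1\delta^a_d\big(\nabla\sE_1-\epsilon_2\omega\sE_3+\omega\sE_2\sE_1\big)^c_b\notag\\
&\quad+\epsilon_1\omega\big((\sE_2)^a_d(\sE_1)^c_b+(\sE_1)^a_d(\sE_2)^c_b-2\epsilon_1\delta^c_d(\sE_3)^a_b\big),\label{R4}\\
[\Tr Y^3,\sE_2]&=3\epsilon_1\Big(\omega\nabla^2\sE_1+\omega^2[\sE_2,\nabla\sE_1]
+\epsilon_2\omega^3(2\epsilon_2\sE_5-\sQ)\Big),\label{R5}\\
[\Tr Y^3,\sT_2]&=3\epsilon_1\Big(\omega\nabla^2\sT_1
+\omega^3\big(2(\epsilon_1^2+\epsilon_2\epsilon_3)\sT_5-2\epsilon_1\epsilon_3\sT_2\sT_3-\tr\sQ\big)\Big).\label{R6}
\end{align}
\end{theorem}

The thirteen relations of \cite[Theorem 3.1]{HLYZ} are obtained by taking coefficients, using \eqref{expansion} and $\Tr Y^r=\epsilon_1\sum_i\binom ri x^iy^{r-i}t_{i,r-i}$. For example, the coefficient of $x^3u^mv^n$ in \eqref{R6}, divided by $\epsilon_1^2(m+n+1)\binom{m+n}m$, is
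\begin{align*}
[t_{3,0},t_{m,n}]&=3n\,t_{m+2,n-1}+(\epsilon_1^2+\epsilon_2\epsilon_3)\frac{n(n-1)(n-2)}4\,t_{m,n-3}\\
&\quad-\frac{3\epsilon_1}{2\binom{m+n}m}\sum_{\substack{m_1+m_2=m\\ n_1+n_2=n-3}}
c_{m_1,n_1}c_{m_2,n_2}
\big(e^a_{b;m_1,n_1}e^b_{a;m_2,n_2}+\epsilon_1\epsilon_3t_{m_1,n_1}t_{m_2,n_2}\big),
\end{align*}
where $c_{m,n}=(m+n+1)\binom{m+n}m$.

\begin{remark}
Our identities agree with the generating series in \cite[Section 5.2]{HLYZ}. Three factors are misprinted when coefficients are extracted in \cite[Theorem 3.1]{HLYZ}. In the relation for $[e_{1,0},e_{m,n}]$, the factor $1+m_1+n_1$ should be $1+m_2+n_2$. In $[t_{2,1},e_{m,n}]$, the factor $-2m_1+n_2$ should be $-2m_2+n_2-1$. In $[t_{1,2},e_{m,n}]$, the factor $-2n_2+m_1$ should be $-2n_2+m_2-1$.
\end{remark}

\section{Hilbert Space}\label{sec:hilbert}

\subsection{Physical states}

Now take $p=1$, $\epsilon_1=1$ and $\epsilon_2=\beta=k+1$, where the level $k$ is a nonnegative integer. The Fock space consists of the polynomials $\psi(X,\varphi)$ in the entries of $X=Z^\dagger$ and $\varphi=\lambda^\dagger$, with $Z^i_j=\partial/\partial X^j_i$ and $\lambda^i=\partial/\partial\varphi_i$. The space $\cH_N$ of physical states is the common kernel of the $\mu^i_j$.

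For a numerical matrix $\zeta$, the operator $\zeta^j_i\mu^i_j$ is the vector field $(X\zeta-\zeta X,\varphi\zeta)$ minus the constant $k\Tr\zeta$. Hence $\psi$ is physical exactly when
\begin{equation}\label{semi}
\psi(g^{-1}Xg,\varphi g)=(\det g)^k\,\psi(X,\varphi)\qquad\text{for all }g\in\mathrm{GL}_N(\bC).
\end{equation}
Let $\Delta$ be the determinant with rows $\varphi,\varphi X,\dots,\varphi X^{N-1}$. Put\footnote{The definition of the basis in \cite{HLYZ} prints $N^{-1/2}$ for every $j$. The computations there use $N^{-j/2}$, and the case $m=0$ of \eqref{L1} forces this choice.}
\[
p_j=N^{-j/2}\Tr X^j\qquad(j\ge1).
\]

\begin{proposition}[\cite{HVR}]\label{prop:basis}
The states $p_1^{c_1}\cdots p_N^{c_N}\Delta^k$, with $c_j\ge0$, form a basis of $\cH_N$.
\end{proposition}

We use this basis to identify $\cH_N$ with $\bC[p_1,\dots,p_N]$. Energy is measured from the ground state $\Delta^k$. Thus $p_j$ has energy $j$, and $t_{m,n}$ changes the energy by $n-m$.

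\subsection{Large \texorpdfstring{$N$}{N} limit}

For a fixed cutoff $E$, the set of monomials of energy at most $E$ is the same for all $N\ge E$. As in \cite{HLYZ}, we say that an operator is $O(N^d)$ if, for each fixed $E$, its matrix entries on those monomials are $O(N^d)$.

\begin{theorem}\label{thm:limit}
The $t_{m,n}$ act on $\bC[p_1,\dots,p_N]$ by differential operators. As $N\to\infty$,
\begin{align}
t_{m,n}&=N^{\frac{m+n}2}\Big(\beta^m\,p_{n-m}+O(N^{-1})\Big)&&(m<n),\label{L1}\\
t_{n,n}&=N^{n+1}\Big(\frac{\beta^n}{n+1}+O(N^{-1})\Big),\label{L2}\\
t_{m,n}&=N^{\frac{m+n}2}\Big(\beta^{m-1}(m-n)\frac{\partial}{\partial p_{m-n}}+O(N^{-1})\Big)&&(m>n).\label{L3}
\end{align}
Moreover, for all $r,s,m,n\ge0$,
\begin{equation}\label{L4}
[t_{r,s},t_{m,n}]=(rn-sm)\,t_{r+m-1,s+n-1}+
\begin{cases}
O\big(N^{\frac{r+s+m+n}2-2}\big),& r+m\ne s+n,\\[2pt]
O\big(N^{\frac{r+s+m+n}2-1}\big),& r+m=s+n.
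\end{cases}
\end{equation}
\end{theorem}

Here and below, a term with a negative subscript on $t$ or $h$ has coefficient zero and is omitted. Theorem 4.1 of \cite{HLYZ} is this statement with \eqref{L4} restricted to $(r,s)=(2,1)$ and $(1,2)$.

To obtain the current algebra, rescale by
\[
\tilde t_{m,n}=(\beta N)^{-\frac{m+n}2-\delta_{m,n}}\,t_{m,n},\qquad \tilde p_j=\beta^{-j/2}p_j .
\]
Then \eqref{L1}--\eqref{L3} say that $\tilde t_{n,n}=\frac1{(n+1)\beta}+O(N^{-1})$, and that $\tilde t_{m,n}=\alpha_{m-n}+O(N^{-1})$ for $m\ne n$, where
\[
\alpha_{-j}=\tilde p_j,\qquad \alpha_j=\frac j\beta\,\frac{\partial}{\partial\tilde p_j}\qquad(j\ge1).
\]
These operators act on $\bC[\tilde p_1,\tilde p_2,\dots]$ and satisfy $[\alpha_i,\alpha_j]=\frac{i}{k+1}\delta_{i,-j}$.

\section{Derivation of the main results}\label{sec:proofs}

\subsection{Proof of the commutation relations}\label{sec:relations}

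In this subsection $p,\epsilon_1,\epsilon_2$ are arbitrary. Define $N\times N$ matrices
\[
C=[Z,Z^\dagger],\qquad K=\epsilon_2-\lambda_a\lambda^{\dagger a}.
\]
By \eqref{mu}, $C-K=\mu+\epsilon_1N$. The next lemma is the only place where the Gauss law is used; compare \cite[Section 5.1]{HLYZ}.

\begin{lemma}\label{lem:gauss}
Let $A,B$ be noncommutative polynomials in the matrices $Z,Z^\dagger$, or power series with such coefficients. In $\ON$ we have
\begin{align}
\op{ACB}&=\epsilon_2\op{AB}-\op A\op B,\label{G1}\\
\Tr(ACB)&=\Tr(AKB)+\epsilon_1\Tr A\Tr B,\label{G2}\\
\Tr(KA)&=\epsilon_3\Tr A-\tr\op A,\label{G3}\\
\Tr(KF^r)&=0.\label{G4}
\end{align}
\end{lemma}

\begin{proof}
The transformation rules
\[
[\mu^i_j,B^k_l]=\epsilon_1(\delta^i_lB^k_j-\delta^k_jB^i_l),
\qquad
[\mu^i_j,(B\lambda_b)^k]=-\epsilon_1\delta^k_j(B\lambda_b)^i
\]
follow from \eqref{mu} and the Leibniz rule. Moving $\mu$ to the right therefore gives
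\[
(C-K)B\lambda_b\equiv0,\qquad (C-K)B\equiv\epsilon_1(\Tr B)\,\mathbf 1\pmod{\cJ}.
\]
Multiply the first congruence on the left by $\lambda^{\dagger a}A$ to get \eqref{G1}. Multiply the second on the left by $A$ and take the trace to get \eqref{G2}. Equation \eqref{G3} follows by moving $\lambda^\dagger$ to the left of $\lambda$.

Finally, $v(\mu+K)^i_j=L^l_jZ^i_l-L^i_lZ^l_j$. The entries of $L$ commute with each other, so
\[
v\Tr\big(F^r(\mu+K)\big)=\Tr\big([L,F^r]Z\big)=0 .
\]
Since $\Tr(F^r\mu)\equiv0$, this gives \eqref{G4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relations}]
By \eqref{G3} and \eqref{G4}, $\tr\sE_r=\epsilon_3\sT_r$ for every $r$. This includes \eqref{R1}.

\medskip\noindent\emph{Identities for the resolvent.}
We have
\[
\nabla L=Y,\quad [Y,L]=\omega C,\quad
[Y^i_j,L^k_l]=\epsilon_1\omega\delta^i_l\delta^k_j,\quad
[\Tr Y^r,L]=r\epsilon_1\omega Y^{r-1}.
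\]
Every derivation $\delta$ satisfies $\delta F=F(\delta L)F$. Hence $W:=\nabla F=FYF$ and $\nabla^2F=2FYFYF$, and
\begin{equation}\label{derivations}
[Y,F]=\omega FCF,\qquad
[Y^i_j,F^k_l]=\epsilon_1\omega F^i_lF^k_j,\qquad
[\Tr Y^r,F]=r\epsilon_1\omega FY^{r-1}F .
\end{equation}
The last formula with $r=2$ gives \eqref{R3}. The first gives
\begin{equation}\label{move}
YF^2=W+\omega FCF^2,\qquad F^2Y=W-\omega F^2CF .
\end{equation}
Put $G=F^2CF^3+F^3CF^2$ and $R=WCF^2-F^2CW$. Then \eqref{derivations} and \eqref{move} give
\begin{align}
[W,F^2]&=F(YF^2-F^2Y)F=\omega G,\label{WF}\\
[\Tr Y^3,F^2]&=3\epsilon_1\omega\,(F^2Y\cdot YF+FY\cdot YF^2)
=3\epsilon_1(\omega\nabla^2F+\omega^2R).\label{master}
\end{align}

\medskip\noindent\emph{Relations \eqref{R2} and \eqref{R4}.}
Normal ordering of $\lambda$ and $\lambda^\dagger$ gives
\[
[\op A^a_b,\op B^c_d]=\epsilon_1\delta^c_b\op{AB}^a_d-\epsilon_1\delta^a_d\op{BA}^c_b
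+[A^i_j,B^k_l]\,\lambda^{\dagger a}_i\lambda^{\dagger c}_k\lambda^j_b\lambda^l_d .
\]
For $(A,B)=(1,F)$ this is \eqref{R2}. For $(A,B)=(Y,F^2)$, the first two terms are the first two lines of \eqref{R4}, by \eqref{move} and \eqref{G1}. The third term is the last line of \eqref{R4}, because
\begin{gather*}
[Y^i_j,(F^2)^k_l]=\epsilon_1\omega\big((F^2)^i_lF^k_j+F^i_l(F^2)^k_j\big),\\
(F^r)^i_l(F^s)^k_j\,\lambda^{\dagger a}_i\lambda^{\dagger c}_k\lambda^j_b\lambda^l_d
=(\sE_r)^a_d(\sE_s)^c_b-\epsilon_1\delta^c_d(\sE_{r+s})^a_b .
\end{gather*}

\medskip\noindent\emph{Relation \eqref{R5}.}
By \eqref{G1} and \eqref{WF},
\[
\op G=2\epsilon_2\sE_5-\sQ,\qquad
\op R=[\sE_2,\nabla\sE_1]+\epsilon_2\omega\op G .
\]
Applying $\op{\,\cdot\,}$ to \eqref{master} gives \eqref{R5}.

\medskip\noindent\emph{Relation \eqref{R6}.}
Since $W=FYF$ and the entries of $F$ commute, the formula for $[Y^i_j,(F^2)^k_l]$ gives
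\[
[W^i_j,(F^2)^k_l]=\epsilon_1\omega\big((F^3)^i_l(F^2)^k_j+(F^2)^i_l(F^3)^k_j\big).
\]
Contracting indices, we get $[\Tr W,\sT_2]=2\epsilon_1\omega\sT_5$. We also find that each of the differences
\[
\Tr(WKF^2)-\Tr(KF^2W),\qquad \Tr(KWF^2)-\Tr(F^2KW)
\]
equals $\epsilon_1\omega\big(\sT_3\Tr(KF^2)+\sT_2\Tr(KF^3)\big)$, which vanishes by \eqref{G4}. So \eqref{G2} and \eqref{WF} give
\[
\Tr R=\Tr(K[F^2,W])+\epsilon_1[\Tr W,\sT_2]=\omega\big(2\epsilon_1^2\sT_5-\Tr(KG)\big).
\]
By \eqref{G2} and \eqref{G4}, $\Tr G=2\epsilon_1\sT_2\sT_3$. Hence \eqref{G3} gives
\[
\Tr(KG)=2\epsilon_1\epsilon_3\sT_2\sT_3-2\epsilon_2\epsilon_3\sT_5+\tr\sQ .
\]
The trace of \eqref{master} is now \eqref{R6}.
\end{proof}

\subsection{Computation of \texorpdfstring{$t_{2,0}$}{t[2,0]}}\label{sec:laplacian}

From here on we work in the setting of Section \ref{sec:hilbert}. The basis of physical states comes from the standard cyclic vector argument.

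\begin{proof}[Proof of Proposition \ref{prop:basis}]
The listed states satisfy \eqref{semi}. They are linearly independent because the first $N$ power sums of $N$ variables are algebraically independent.

Let $\psi$ be physical, and let $g$ be the matrix with rows $\varphi,\varphi X,\dots,\varphi X^{N-1}$. Where $\Delta=\det g\ne0$, the Cayley--Hamilton theorem gives $(X,\varphi)=(g^{-1}Mg,\,e_1g)$. Here $M$ is the companion matrix of the characteristic polynomial of $X$, and $e_1=(1,0,\dots,0)$. So $\psi=\psi(M,e_1)\Delta^k$ by \eqref{semi}. By Newton's identities, $\psi(M,e_1)$ is a polynomial in $\Tr X,\dots,\Tr X^N$.
\end{proof}

Let $\Lambda=\bC[P_0,P_1,P_2,\dots]$ be a polynomial ring in independent variables. Write $\partial_j=\partial/\partial P_j$ for $j\ge1$. We never differentiate in $P_0$. Define
\[
\pi:\Lambda\to\cH_N,\qquad \pi(f)=f(N,\Tr X,\Tr X^2,\dots)\,\Delta^k .
\]
An operator $\hat A$ on $\Lambda$ \emph{lifts} an observable $A$ if $\pi\hat A=A\pi$ for every $N$.

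\begin{lemma}\label{lem:D}
Let $S_n=\sum_{i=0}^{n-2}P_iP_{n-2-i}$. The operator
\begin{equation}\label{D}
D=\sum_{m,n\ge1}mn\,P_{m+n-2}\,\partial_m\partial_n
+\beta\sum_{n\ge2}nS_n\,\partial_n
-k\sum_{n\ge2}n(n-1)P_{n-2}\,\partial_n
\end{equation}
lifts $t_{2,0}=\Tr Z^2$.
\end{lemma}

\begin{proof}
In this proof we write $P_n$ for $\Tr X^n$. From $Z^i_jP_n=n(X^{n-1})^i_j$ we get
\[
(Z^i_jP_m)(Z^j_iP_n)=mn\,P_{m+n-2},\qquad (\Tr Z^2)P_n=nS_n .
\]
Next we claim that
\begin{equation}\label{Delta}
2(X^{n-1})^i_j\,Z^j_i\Delta=\big(S_n-(n-1)P_{n-2}\big)\Delta ,
\end{equation}
where the right side is zero for $n=1$. Both sides transform by $\det g$, and diagonalizable matrices are dense, so we may take $X=\mathrm{diag}(x_1,\dots,x_N)$. Then $\Delta=\prod_i\varphi_i\prod_{i<j}(x_j-x_i)$, and the left side of \eqref{Delta} is
\[
2\sum_ix_i^{n-1}\frac{\partial\Delta}{\partial x_i}
=\Delta\sum_{i\ne j}\frac{x_i^{n-1}-x_j^{n-1}}{x_i-x_j}
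=\big(S_n-(n-1)P_{n-2}\big)\Delta .
\]
Also $(\Tr Z^2)\Delta^k=0$, since no physical state has negative energy. Therefore
\[
\Tr Z^2(f\Delta^k)=(\Tr Z^2f)\,\Delta^k+2(Z^i_jf)(Z^j_i\Delta^k),
\]
and the chain rule together with the formulas above gives \eqref{D}.
\end{proof}

This single operator determines all the $t_{m,n}$. Indeed, for $L=uZ+vZ^\dagger$ we have $[\Tr Z^2,L]=2vZ=2v\partial_uL$. By the Leibniz rule, $[\Tr Z^2,\Tr L^r]=2v\partial_u\Tr L^r$. Comparing coefficients gives $[t_{2,0},t_{m,n+1}]=2(n+1)t_{m+1,n}$. Hence the operators defined by
\begin{equation}\label{recursion}
\hat t_{0,n}=P_n,\qquad \hat t_{m+1,n}=\frac{1}{2(n+1)}\,[D,\hat t_{m,n+1}]
\end{equation}
lift the $t_{m,n}$.

\subsection{Principal symbol of \texorpdfstring{$t_{m,n}$}{t[m,n]}}\label{sec:symbol}

Give $P_j$ weight $j$ and $\partial_j$ weight $-j$. A monomial is \emph{normally ordered} if all its derivatives stand on the right.

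\begin{definition}
Let $\cW_d^w$ be the space of possibly infinite linear combinations of normally ordered monomials of weight $w$ with at most $d$ factors. Each $P_0$ counts as a factor. For $A\in\cW_d^w$, the \emph{principal symbol} $\sigma_d(A)$ is the sum of the terms with exactly $d$ factors, with $\partial_j$ replaced by a commuting variable $\xi_j$.
\end{definition}

In such a sum, a given product of derivatives occurs in only finitely many terms. So the sum acts on $\Lambda$. For $A\in\cW_d^w$ and $B\in\cW_e^{w'}$ we have the usual rule
\begin{equation}\label{symbolrule}
[A,B]\in\cW_{d+e-2}^{w+w'},\qquad \sigma_{d+e-2}([A,B])=\{\sigma_d(A),\sigma_e(B)\},
\end{equation}
where $\{f,g\}=\sum_{j\ge1}(\partial_{\xi_j}f\,\partial_{P_j}g-\partial_{P_j}f\,\partial_{\xi_j}g)$. To see this, regard $A$ and $B$ as series in $P$ and $\xi$. By the Leibniz rule, the normally ordered form of $AB$ is $\sum_\kappa\frac1{\kappa!}(\partial_\xi^\kappa A)(\partial_P^\kappa B)$, summed over multi-indices $\kappa=(\kappa_1,\kappa_2,\dots)$. Since $A$ has fixed weight, only finitely many $\kappa$ contribute to a given monomial. The term indexed by $\kappa$ has at most $d+e-2|\kappa|$ factors. In the commutator the terms with $\kappa=0$ cancel, and those with $|\kappa|=1$ give the Poisson bracket.

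We collect the variables into one boson:
\[
a_j=\beta P_j\quad(j\ge0),\qquad a_{-j}=j\xi_j\quad(j\ge1),\qquad
a(z)=\sum_{j\in\mathbb Z}a_jz^{-j-1}.
\]
With $\Res$ denoting the coefficient of $z^{-1}$, define
\begin{equation}\label{h}
h_{m,n}=\frac{\Res z^na(z)^{m+1}}{\beta(m+1)}
=\frac1{\beta(m+1)}\sum_{j_0+\dots+j_m=n-m}a_{j_0}\cdots a_{j_m}.
\end{equation}
The next lemma is the $w_\infty$ relation of \cite{AJ}.

\begin{lemma}\label{lem:w}
$\{h_{r,s},h_{m,n}\}=(rn-sm)\,h_{r+m-1,s+n-1}$.
\end{lemma}

\begin{proof}
Both sides vanish if $r=m=0$, so assume $r+m>0$. In the variables $a_j$,
\[
\{f,g\}=\beta\sum_{j\in\mathbb Z}j\,\frac{\partial f}{\partial a_{-j}}\frac{\partial g}{\partial a_j},
\]
and $\beta\,\partial h_{m,n}/\partial a_j$ is the coefficient of $z^j$ in $z^na^m$. Hence
\begin{align*}
\beta\{h_{r,s},h_{m,n}\}=\Res z^sa^r(z^na^m)'
&=\Res\Big(nz^{s+n-1}a^{r+m}+\frac m{r+m}z^{s+n}(a^{r+m})'\Big)\\
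&=\frac{rn-sm}{r+m}\Res z^{s+n-1}a^{r+m},
\end{align*}
where the last step is integration by parts. Each monomial in the $a_j$ receives finitely many contributions throughout.
\end{proof}

\begin{proposition}\label{prop:symbol}
We have $\hat t_{m,n}\in\cW_{m+1}^{\,n-m}$ and $\sigma_{m+1}(\hat t_{m,n})=h_{m,n}$.
\end{proposition}

\begin{proof}
Among three integers with sum $-2$, exactly two or exactly one are negative. Splitting \eqref{h} accordingly gives
\[
h_{2,0}=\sum_{m,n\ge1}mn\,P_{m+n-2}\,\xi_m\xi_n+\beta\sum_{n\ge2}nS_n\,\xi_n=\sigma_3(D).
\]
Now use induction on $m$. For $m=0$ we have $h_{0,n}=P_n$. The inductive step follows from \eqref{recursion} and \eqref{symbolrule}, because $D\in\cW_3^{-2}$ and $\{h_{2,0},h_{m,n+1}\}=2(n+1)h_{m+1,n}$.
\end{proof}

\subsection{Proof of the large \texorpdfstring{$N$}{N} limit}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
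Only finitely many terms of $\hat t_{m,n}$ act nontrivially on $\bC[P_1,\dots,P_N]$, and each $\Tr X^j$ is a polynomial in $p_1,\dots,p_N$. So $t_{m,n}$ is a differential operator in $p_1,\dots,p_N$.

Suppose $\hat A\in\cW_d^w$ lifts $A$. Fix a cutoff $E$ and let $N\ge E+|w|$. On monomials of energy at most $E$, only a fixed finite set of terms of $\hat A$ contributes, and no variable $P_j$ with $j>N$ occurs. The matrix of $A$ is then obtained by substituting
\[
P_0=N,\qquad P_j=N^{j/2}p_j,\qquad \partial_j=N^{-j/2}\,\partial/\partial p_j\qquad(j\ge1).
\]
A term containing $P_0^{\,l}$ acquires exactly the factor $N^{l+w/2}$. Clearly $l\le d$. If $w\ne0$, then some factor is not $P_0$, and so $l\le d-1$. Therefore
\begin{equation}\label{count}
A=O(N^{d})\quad\text{if }w=0,\qquad\quad A=O(N^{d-1+w/2})\quad\text{if }w\ne0 .
\end{equation}

By Proposition \ref{prop:symbol}, $\hat t_{m,n}$ is the normally ordered sum \eqref{h} plus terms with at most $m$ factors.

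If $m=n$, the term of \eqref{h} with all indices zero is $\beta^nP_0^{\,n+1}/(n+1)$. Every other term of $\hat t_{n,n}$ has $l\le n$. This proves \eqref{L2}.

If $m\ne n$, the $m+1$ terms of \eqref{h} with exactly one nonzero index add up to
\[
\beta^{m-1}P_0^{\,m}\,a_{n-m}.
\]
Every other term of $\hat t_{m,n}$ has $l\le m-1$. Since $m+\frac{n-m}2=\frac{m+n}2$, this proves \eqref{L1} and \eqref{L3}.

Finally, by \eqref{symbolrule}, Lemma \ref{lem:w} and Proposition \ref{prop:symbol}, the operator
\[
[\hat t_{r,s},\hat t_{m,n}]-(rn-sm)\,\hat t_{r+m-1,s+n-1}
\]
lies in $\cW_{r+m}^{\,s+n-r-m}$ and has zero principal symbol. So it lies in $\cW_{r+m-1}^{\,s+n-r-m}$, and \eqref{count} gives \eqref{L4}.
\end{proof}

\begin{example}
The recursion \eqref{recursion} also gives exact formulas. For instance,
\[
\hat t_{1,2}=\tfrac16[D,P_3]=(\beta P_0-k)P_1+\sum_{j\ge1}jP_{j+1}\partial_j .
\]
In the variables $p_j$ this is the expression for $t_{1,2}$ found in \cite[Section 5.4]{HLYZ}.
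\end{example}

\section{Summary and outlook}

For $p=1$, the large $N$ behavior of all symmetrized traces and of their commutators is determined by the cubic part of the Laplacian \eqref{D}. The level enters that part only through $\beta=k+1$, which accounts for the central charge $1/(k+1)$. For general $p$, the cubic commutation relations come from applying $\op{\,\cdot\,}$ and $\Tr$ to the identity \eqref{master}.

We have not revisited the degeneration of the abstract algebra $\mathscr O^{(p)}_\infty$ in \cite[Theorem 3.2]{HLYZ}, which neither theorem requires. Our large $N$ argument uses the fact that $\cH_N$ is free of rank one over the ring of traces. This fails for $p\ge2$ and $k\ge1$. It would be interesting to find a symbol calculus that gives a comparably short proof of the non-Abelian limit established in \cite{HLYZ2}.

\end{document}
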